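\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\title{On the classification of tight $4$-designs\\ in Hamming association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the classification of tight $4$-designs in the Hamming association schemes $H(n,q)$, due to Noda (1979) and to Gavrilyuk, Suda and Vidali (2018). It rests on one counting identity, which shows that if $q\ge4$ and all distances in a $4$-design are multiples of $m$, then its size is a multiple of $q^2m^3$.
\end{abstract}

\section{Introduction}

An {\em orthogonal array} of strength $t$ is an $N\times n$ matrix over an alphabet of $q$ symbols in which each choice of $t\le n$ columns displays every $t$-tuple of symbols exactly $N/q^t$ times; see~\cite{HSS} for background. In Delsarte's language~\cite{D}, its rows form a {\em $t$-design} in the Hamming association scheme $H(n,q)$. Rao~\cite{R} proved that strength $2e$ forces
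\begin{equation}\label{eq:rao}
N\ge\sum_{k=0}^e\binom nk(q-1)^k,
\end{equation}
and the design is called {\em tight} when equality holds.

Tight $2$-designs include those coming from Hadamard matrices, and a classification appears to be out of reach. On the other hand, Hong~\cite{H} excluded tight $2e$-designs with $e\ge3$ and $q\ge3$. For strength $4$, Noda~\cite{N} reduced the possible parameters $(N,n,q)$ to $(16,5,2)$, $(243,11,3)$ and the family
\begin{equation}\label{eq:family}
\bigl(9a^2(9a^2-1)/2,\ (9a^2+1)/5,\ 6\bigr),
\end{equation}
where the positive integer $a$ is subject to certain congruences. Nearly forty years later, Gavrilyuk, Suda and Vidali~\cite{GSV} eliminated this family, and so obtained the following result.

\begin{theorem}\label{thm:main}
If $n\ge4$, $q\ge2$ and $C$ is a tight $4$-design in $H(n,q)$, then $(|C|,n,q)$ is $(16,5,2)$ or $(243,11,3)$.
\end{theorem}

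The proof in~\cite{GSV} starts from Noda's theorem, builds a $Q$-antipodal association scheme of $4$ classes on the design, and determines its Krein parameters. A linear system for the triple intersection numbers of this scheme is then solved by computer algebra, and one of them is found not to be an integer. The method was developed further in~\cite{GS}, and we are not aware of any other proof of Theorem~\ref{thm:main}. In this paper we prove the whole theorem by hand, with no auxiliary scheme and without assuming Noda's result.

Here is the plan of the proof. A tight $4$-design $C$ has two nonzero distances, and both are multiples of their difference $m\ge2$. For $q\ge4$ we choose three words $u,v,w\in C$ and an integer-valued weight $h$ such that
\[
\sum_{x\in C}h(x)\,d(u,x)\,d(v,x)\,d(w,x)=\frac{|C|}{q^2}.
\]
Hence $m^3$ divides $|C|/q^2$. For $q=6$ we have $|C|/q^2=m^2(9m^2-1)/8$, which is an immediate contradiction. A few lines of arithmetic settle the other values of $q$.

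Several ingredients come from earlier work. Theorem~\ref{thm:two} is a special case of Delsarte's analogue of a theorem of Wilson~\cite[Theorem~5.21]{D}, and it also underlies Noda's analysis. Lemma~\ref{lem:div} is an integrality condition of a well-known type, as in Larman, Rogers and Seidel~\cite{LRS}. We include proofs of both. The idea of looking for an obstruction in three words together with a distinguished coordinate is taken from~\cite{GSV}, and integrality of moment identities was applied to tight spherical designs by Bannai, Munemasa and Venkov~\cite{BMV}. Our contribution is Theorem~\ref{thm:cube} and the deduction of the classification from it.

Section~\ref{sect:prelim} fixes notation and determines the distances of a tight $4$-design. Section~\ref{sect:div} shows that they are divisible by their difference. In Section~\ref{sect:triple} we prove the identity above and derive Theorem~\ref{thm:main}.

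\section{Preliminaries}\label{sect:prelim}

Throughout, $n\ge4$ and $q\ge2$. We write $[P]$ for $1$ if the statement $P$ is true and for $0$ otherwise.

\subsection{Hamming association schemes and orthogonal arrays}

The vertices of $H(n,q)$ are the words of $X=V^n$, where $V=\{1,\ldots,q\}$, and its relations are given by the Hamming distance $d(x,y)=\sum_{i=1}^n[x_i\ne y_i]$. A {\em $4$-design} is a non-empty subset $C$ of $X$ whose words are the rows of an orthogonal array of strength $4$. We always put $N=|C|$, so that
\begin{equation}\label{eq:index}
q^4\mid N.
\end{equation}
The design is tight if $N=1+n(q-1)+\binom n2(q-1)^2$.

A real function on $X$ has {\em degree at most $k$} if it is a sum of functions each depending on at most $k$ coordinates. The degree of a product is at most the sum of the degrees, and the function $d_u(x)=d(u,x)$ has degree at most $1$ for every $u\in X$. Let $\E f$ be the mean of $f$ over $X$. Directly from the definition, a $4$-design $C$ satisfies
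\begin{equation}\label{eq:mean}
\sum_{x\in C}f(x)=N\,\E f\qquad\text{for every $f$ of degree at most $4$.}
\end{equation}

\subsection{The distances of a tight $4$-design}

\begin{theorem}[cf.~{\cite[Theorem~5.21]{D}}]\label{thm:two}
Exactly two distances $\alpha<\beta$ occur between distinct words of a tight $4$-design $C$ in $H(n,q)$. With $m=\beta-\alpha$, we have
\begin{align}
q^2\alpha\beta&=2N,\label{eq:prod}\\
q^2(m^2-1)&=4(n-2)(q-1),\label{eq:diff}\\
2(\alpha+\beta)&=q(m^2-1)+6.\label{eq:sum}
\end{align}
In particular, $m\ge2$.
\end{theorem}

\begin{proof}
Take a basis $\varphi_0=1,\varphi_1,\ldots,\varphi_{q-1}$ of the real functions on $V$ that is orthonormal for the uniform probability measure. Then $\sum_{a\ge1}\varphi_a(s)\varphi_a(s')=q[s=s']-1$. The functions
\[
1,\qquad \varphi_a(x_i),\qquad \varphi_a(x_i)\varphi_b(x_k)\qquad(a,b\ge1,\ i<k)
\]
are orthonormal on $X$, and by tightness there are $N$ of them. Let $H$ be the square matrix whose columns list their values on $C$. By~\eqref{eq:mean} we have $H^\top H=NI$, and therefore $HH^\top=NI$.

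For $x,y\in C$, put $z_i=q[x_i=y_i]-1$ and $\tau=\sum_i z_i=n(q-1)-q\,d(x,y)$. Since $z_i^2=(q-2)z_i+q-1$, the $(x,y)$-entry of $2HH^\top$ is
\begin{equation}\label{eq:quad}
2+2\sum_i z_i+2\sum_{i<k}z_iz_k=\tau^2-(q-4)\tau+2-n(q-1).
\end{equation}
This is a quadratic polynomial in $d(x,y)$ with leading coefficient $q^2$. It takes the value $2N$ at $0$, and vanishes at every nonzero distance of $C$. So there are at most two such distances. If there were only one, say $\alpha$, then the functions $1-d_u/\alpha$ ($u\in C$) would restrict to the indicator functions of the $N$ points of $C$. They would thus be linearly independent, whereas the functions of degree at most $1$ form a space of dimension $1+n(q-1)<N$.

Hence there are two distances, the polynomial is $q^2(d-\alpha)(d-\beta)$, and~\eqref{eq:prod} follows. As a polynomial in $\tau$, the right side of~\eqref{eq:quad} has the roots $n(q-1)-q\alpha$ and $n(q-1)-q\beta$. Its discriminant and the sum of its roots give
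\[
q^2m^2=q^2+4(n-2)(q-1),\qquad q(\alpha+\beta)=2(n-2)(q-1)+3q.
\]
These equations yield~\eqref{eq:diff} and~\eqref{eq:sum}. Finally, $m\ge2$ by~\eqref{eq:diff}, as $n>2$.
\end{proof}

\section{Tight $4$-designs in $H(n,q)$ and divisibility of distances}\label{sect:div}

Let $C$ be a tight $4$-design in $H(n,q)$, with $\alpha,\beta,m$ as in Theorem~\ref{thm:two}.

\begin{lemma}\label{lem:div}
The integer $m$ divides $\alpha$, $\beta$ and $q-6$.
\end{lemma}

\begin{proof}
Fix $u\in C$ and symbols $s_1\ne u_1$, $s_2\ne u_2$, and let
\[
g(x)=\bigl([x_1=u_1]-[x_1=s_1]\bigr)\bigl([x_2=u_2]-[x_2=s_2]\bigr).
\]
If $f$ depends on a single coordinate, then one of the two factors of $g$ is independent of the rest of the product $gf$. That factor has mean zero, so $\E(gf)=0$. By linearity and~\eqref{eq:mean},
\[
\sum_{x\in C}g(x)\bigl(d(u,x)-\alpha\bigr)=0.
\]
The term $x=u$ is $-\alpha$, and every other term is $0$ or $\pm m$. Thus $m$ divides $\alpha$, and also $\beta=\alpha+m$. Reducing~\eqref{eq:sum} modulo $m$ gives $m\mid q-6$.
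\end{proof}

We may therefore define integers $j$ and $M$ by
\[
q=jm+6,\qquad M=\frac{N}{q^2m^2}=\frac12\cdot\frac\alpha m\Bigl(\frac\alpha m+1\Bigr),
\]
where the last equality is~\eqref{eq:prod}. By~\eqref{eq:sum} we have $2(\alpha+\beta)/m=qm-j$. Since $16\alpha\beta=4(\alpha+\beta)^2-4m^2$, it follows that
\begin{equation}\label{eq:M}
32M=(qm-j)^2-4.
\end{equation}

\begin{example}\label{ex:known}
Both parameter sets of Theorem~\ref{thm:main} occur. The binary words of length $5$ and even weight form a tight $4$-design with $(\alpha,\beta)=(2,4)$ and $M=1$. The dual of the ternary Golay code is a tight $4$-design in $H(11,3)$ with $(\alpha,\beta)=(6,9)$ and $M=3$.
\end{example}

\section{Triple products of distances in a $4$-design}\label{sect:triple}

The next theorem is the key step. It does not require the design to be tight.

\begin{theorem}\label{thm:cube}
Let $C$ be a $4$-design in $H(n,q)$ with $q\ge4$. If all distances between words of $C$ are divisible by a positive integer $m$, then $q^2m^3$ divides $N=|C|$.
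\end{theorem}

\begin{proof}
Every pair of symbols occurs in the first two coordinates of $C$, so $C$ contains words
\[
u=(3,3,\ldots),\qquad v=(1,1,\ldots),\qquad w=(1,2,\ldots).
\]
For $i=1,2$, put $h_i(x)=[x_i=3]-[x_i=4]$. We claim that
\begin{equation}\label{eq:key}
\sum_{x\in C}\bigl(h_1(x)-h_2(x)\bigr)\,d_u(x)\,d_v(x)\,d_w(x)=\frac N{q^2}.
\end{equation}
This proves the theorem, because every term on the left is a multiple of $m^3$.

Let $\mu_i$ be the mean of $d_vd_w$ over the words $x\in X$ with $x_i=3$. Changing $x_i$ from $3$ to $4$ increases $d_u$ by $1$ and affects neither $d_v$ nor $d_w$. Pairing words in this way, we obtain
\[
\E(h_id_ud_vd_w)=-\mu_i/q\qquad(i=1,2).
\]
To compare $\mu_1$ with $\mu_2$, fix $z\in V^{n-2}$, and let $a$ and $b$ be the distances of $(3,3,z)$ from $v$ and $w$. Summing $d_vd_w$ over the $q$ words $(3,y,z)$, and then over the $q$ words $(y,3,z)$, gives respectively
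\begin{align*}
\sum_{y\in V}\bigl(a-[y=1]\bigr)\bigl(b-[y=2]\bigr)&=qab-a-b,\\
\sum_{y\in V}\bigl(a-[y=1]\bigr)\bigl(b-[y=1]\bigr)&=qab-a-b+1.
\end{align*}
Averaging over $z$ shows that $\mu_2-\mu_1=1/q$. Hence the function $(h_1-h_2)d_ud_vd_w$ has mean $1/q^2$ on $X$. Its degree is at most $4$, so~\eqref{eq:key} follows from~\eqref{eq:mean}.
\end{proof}

By Lemma~\ref{lem:div}, the theorem applies to a tight $4$-design with $m=\beta-\alpha$. In the notation of Section~\ref{sect:div}, it says that
\begin{equation}\label{eq:mM}
m\mid M\qquad\text{whenever } q\ge4.
\end{equation}
This at once rules out the family~\eqref{eq:family}, which was the case settled in~\cite{GSV}.

\begin{corollary}\label{cor:six}
There is no tight $4$-design in $H(n,6)$.
\end{corollary}

\begin{proof}
Here $j=0$, and~\eqref{eq:M} reads $8M=9m^2-1$. By~\eqref{eq:mM}, $m$ divides $1$, contrary to $m\ge2$.
\end{proof}

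It remains to treat the other alphabets, and so to recover Noda's part of the classification.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $q\le5$. Since $m\ge2$ divides $6-q$, the pair $(q,m)$ is $(2,2)$, $(3,3)$, $(2,4)$ or $(4,2)$. By~\eqref{eq:diff} and tightness, $(N,n,q)$ is then
\[
(16,5,2),\quad(243,11,3),\quad(154,17,2)\quad\text{or}\quad(154,6,4),
\]
respectively. The last two violate~\eqref{eq:index}.

By Corollary~\ref{cor:six}, we may now assume that $q\ge7$, so that $j\ge1$. We first check that $q\mid M$. Let $p$ be a prime, and let $p^e$ and $p^f$ be its exact powers in $q$ and $m$. If $e\le f$, then $p^e\mid M$ by~\eqref{eq:mM}. If $e>f$, then $p^f$ divides $q-jm=6$, so $f\le1$ and $e\ge2f$. By~\eqref{eq:index} we have $q^2\mid m^2M$, so $M$ is divisible by $p^{2e-2f}$ and hence by $p^e$. Thus $q\mid M$, and~\eqref{eq:M} gives
\[
q\mid j^2-4.
\]

By~\eqref{eq:diff}, $q-1$ divides the positive integer $m^2-1$. Therefore $jm<q\le m^2$, whence $j<m$ and $j^2<q$. It follows that $|j^2-4|<q$, and so $j=2$. Now $q-1=2m+5$ divides
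\[
4(m^2-1)-(2m+5)(2m-5)=21.
\]
As $m\ge2$, this forces $m=8$ and $q=22$. But then~\eqref{eq:M} gives $M=946$, which is not a multiple of $8$. This contradicts~\eqref{eq:mM}.
\end{proof}

Some restriction on $q$ is needed in Theorem~\ref{thm:cube}: the binary design of Example~\ref{ex:known} has $N=16$ and $q^2m^3=32$. Nor can the strength be lowered, since the hexacode is a $3$-design in $H(6,4)$ with even distances and only $64$ words. Finally, our argument uses the coordinates of the design. It bypasses, and does not reprove, the intermediate result of~\cite{GSV} on abstract association schemes with Krein array $\{r^2-4,r^2-9,10,1;1,2,r^2-9,r^2-4\}$.

\end{document}
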